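\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \ref{thm:general}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Finite presentability of asymptotic mapping class groups]{A short proof that asymptotic mapping class groups are finitely presented}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Funar--Kapoudjian and Aramayona--Funar that the asymptotic mapping class groups $\Bc_g<\Hc_g$ of a closed surface of genus $g\ge 0$ punctured along a Cantor set are finitely presented.

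The proof treats both groups and all genera at once, and involves no complex of curves, arcs or subsurfaces. It deduces the theorem from the Birman exact sequence and the finite presentability of Thompson's groups and of mapping class groups of compact surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be the complement of a Cantor set $C$ in the closed orientable surface of genus $g\ge0$. Although the mapping class group $\Mod(\Sigma_g)$ is uncountable, it has two natural countable subgroups $\Bc_g<\Hc_g$, obtained by prescribing the behaviour of homeomorphisms near $C$. They were introduced in genus zero by Funar--Kapoudjian \cite{FK} and Funar--Nguyen \cite{FN}, and in general by Aramayona--Funar \cite{AF}.

\smallskip
\noindent{\bf The groups $\Bc_g$ and $\Hc_g$.} Place $C$ in a coordinate disk as the middle-third set. Informally, an element of $\Bc_g$ is given near each point of $C$ by one of the self-similarities $z\mapsto 3^kz+b$ of $C$, while in $\Hc_g$ one also allows $z\mapsto -3^kz+b$; see Section \ref{sec:groups}. Write $K=\PMod_c(\Sigma_g)$ for the group of compactly supported mapping classes. The action on $C$ gives exact sequences
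\begin{equation}\label{eq:ses}
1\to K\to\Bc_g\xrightarrow{\epsilon} V\to1,
\qquad
1\to K\to\Hc_g\xrightarrow{\epsilon} V^{\pm}\to1,
\end{equation}
where $V$ is Thompson's group and $V^\pm$ is the overgroup of $V$ denoted $V_2[\Z_2]$ in \cite{AF}.

\subsection{Results} Our purpose is to give a simple proof of the first main theorem of \cite{AF}:

\begin{theorem}[\cite{FK,AF}]\label{thm:main}
The groups $\Bc_g$ and $\Hc_g$ are finitely presented for all $g\ge0$.
\end{theorem}

Both $V$ and $V^\pm$ are finitely presented and contain Thompson's group $F$. Thus Theorem \ref{thm:main} is a special case of the following statement, which takes no more work to prove:

\begin{theorem}\label{thm:general}
Let $g\ge0$ and $F\le Q\le V^\pm$. The subgroup $\epsilon^{-1}(Q)$ of $\Hc_g$ is finitely presented if and only if $Q$ is.
\end{theorem}

The difficulty is that $K$ is not finitely generated. We handle it by indexing compact subsurfaces by finite sets of \emph{gaps} of $C$. Cutting $C$ at a set $D$ of gaps, and removing a disk around each piece, leaves a compact surface with mapping class group $\Gamma_D<K$. There are then three steps.
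\begin{enumerate}
\item By the Birman exact sequence, $K$ is generated by the $\Gamma_D$ with $|D|\le2$, and its relations come from the $\Gamma_D$ with $|D|\le4$.
\item The group $F$ lifts to $\Bc_g$ and is transitive on sets of gaps of a given size, with finitely generated stabilizers. Hence $\epsilon^{-1}(F)=K\rtimes F$ is finitely presented.
\item Every element of $\Hc_g$ conjugates some finitely generated subgroup of $K\rtimes F$ containing $K$ into $K\rtimes F$. Its action on $K$ is therefore described by finitely many relations, and this allows one to pass from $F$ to $Q$.
\end{enumerate}

\subsection{Earlier work} The previous proofs of Theorem \ref{thm:main} construct a complex on which the group acts and show that it is simply connected. For $\Bc_0$, Funar--Kapoudjian \cite{FK} use a reduced pants complex together with Brown's criterion \cite{Brown}. Aramayona--Funar \cite{AF} adapt that argument to spheres with additional punctures, and feed the result into an action on the Hatcher--Thurston complex of cut systems. Aramayona--Bux--Flechsig--Petrosyan--Wu \cite{ABFPW} instead use Morse theory on a Stein--Farley cube complex, which requires connectivity theorems for its descending links. They obtain the stronger conclusion that $\Bc_g$ is of type $F_\infty$, which we do not recover. Their complex also underlies the explicit presentations of Domingo-Zubiaga \cite{DZ}. The present proof needs no such connectivity statement, and all that it quotes is listed in Section \ref{sec:prelim}.

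Several of the ideas have precedents. Step (1) is a form of Artin's combing of pure braids \cite{Artin}, whose relations involve at most four strands; Gervais' presentation \cite{Gervais} has a similar feature in positive genus. The closest relative of Step (2) is the finite presentation of the pure braided Thompson group by Brady--Burillo--Cleary--Stein \cite{BBCS}, obtained there by explicit calculation. We replace calculation by a count of orbits, in the manner of \cite{Brown,Cornulier}. Direct limits of braid groups over finite sets of dyadic rationals, equivariant under a Thompson group, appear in work of Luo--Wan \cite{LW}. The lemma behind Step (3) is a variation on P.~Hall's argument that finite presentability is closed under extensions. Finally, the sequences \eqref{eq:ses} and their splitting over $F$ are from \cite{FK,AF}; we reprove them in the form we need.

\medskip
\noindent{\bf Plan of the paper.} Section \ref{sec:prelim} collects the classical results we use, and Section \ref{sec:groups} defines $\Bc_g$ and $\Hc_g$. In Section \ref{sec:thompson} we establish \eqref{eq:ses}, lift $F$, and introduce the groups $\Gamma_D$. The three steps above occupy Section \ref{sec:fp}.

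\section{Preliminaries}\label{sec:prelim}

\subsection{Mapping class groups} Surfaces are connected and oriented. Their homeomorphisms preserve the orientation, and homeomorphisms and isotopies fix the boundary pointwise. Let $S_g$ be the closed surface of genus $g$. We regard homeomorphisms of $\Sigma_g=S_g- C$ as homeomorphisms of $S_g$ preserving $C$. We use three standard facts.

\begin{itemize}
\item[(M1)] If $Z$ is compact, then $\Mod(Z)$ is finitely presented \cite[Chapter 5]{FM}.

\item[(M2)] Let $Z$ be obtained from $S_g$ by removing the interiors of finitely many disjoint closed disks, where these interiors cover $C$ and each of them meets $C$. Then $\Mod(Z)\to\Mod(\Sigma_g)$ is injective. (After forgetting all but two points of $C$ in each disk, this is \cite[Theorem 3.18]{FM} or, if $Z$ is an annulus, the fact that Dehn twists have infinite order.)

\item[(M3)] \emph{The Birman exact sequence} \cite[Section 4.2.5]{FM}. Let $Y$ be compact with $\partial Y\neq\emptyset$, let $UTY$ be its unit tangent bundle, and let $U$ be a closed disk in the interior of $Y$. Pushing $U$ along framed loops gives an exact sequence
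\[
1\to\pi_1(UTY)\to\Mod(Y-\inte U)\to\Mod(Y)\to1,
\]
natural with respect to inclusions of surfaces containing $U$. (This is usually stated for $\chi(Y)<0$. For the disk and the annulus it reads $1\to\Z\to\Z\to1\to1$ and $1\to\Z^2\to\Z^3\to\Z\to1$.)
\end{itemize}

\subsection{Thompson's groups} Identify the middle-third set $C\subset[0,1]$ with $\{0,1\}^{\N}$ as an ordered space. For $e\in\Z/2\Z$, let $x+e$ be the result of adding $e$ to every letter of $x\in C$. The group $V^\pm$ consists of the homeomorphisms of $C$ given by finitely many rules
\[
u_ix\mapsto v_i(x+e_i),\qquad x\in C,
\]
where $u_i,v_i$ are finite words and the sets $u_iC$ partition $C$. Requiring all $e_i$ to be $0$ defines $V$. The increasing elements of $V^\pm$ lie in $V$, and they form the group $F$.

A \emph{gap} is a bounded component of $\R- C$. The Cantor function identifies the ordered set of gaps with the dyadic rationals in $(0,1)$, on which $F$ acts in the usual way. The following facts are classical; see \cite{CFP}.

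\begin{itemize}
\item[(T1)] The groups $F$ and $V$ are finitely presented.
\item[(T2)] For each $k\ge0$, the group $F$ acts transitively on sets of $k$ gaps. The stabilizer $F_D$ of such a set $D$ is isomorphic to $F^{k+1}$, and in particular is finitely generated.
\end{itemize}

The next lemma is due to Bleak--Donoven--Jonu\v{s}as. We include the short proof.

\begin{lemma}[\cite{BDJ}]\label{lem:BDJ}
The group $V^\pm$ is isomorphic to $V$, and hence finitely presented.
\end{lemma}

\begin{proof}
The formula $\theta(x_1,x_2,x_3,\dots)=(x_1,x_1+x_2,x_2+x_3,\dots)$ defines a homeomorphism of $C$, and also a permutation of the words of each length. If $u$ ends in the letter $a$, then $\theta(ux)=\theta(u)\theta(x+a)$. So if $v$ ends in $b$, then $\theta$ conjugates the rule $ux\mapsto v(x+a+b)$ to the rule $\theta(u)y\mapsto\theta(v)y$. Any rule $ux\mapsto v(x+e)$ splits into two of the former kind, namely $ucx\mapsto v(c+e)(x+e)$ for $c=0,1$. Thus $\theta V^\pm\theta^{-1}=V$.
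\end{proof}

\section{Asymptotic mapping class groups}\label{sec:groups}

\subsection{Rigid maps} Identify a closed disk $\Delta\subset S_g$ with $\{z\in\mathbb{C}:|z-\frac12|\le\frac34\}$, so that $C$ lies on its diameter $\ell=\Delta\cap\R$. Put
\[
\lambda_0(z)=z/3,\qquad\lambda_1(z)=(z+2)/3,\qquad\rho(z)=1-z.
\]
For a word $u=u_1\cdots u_m$, let $\lambda_u=\lambda_{u_1}\cdots\lambda_{u_m}$ and $\Delta_u=\lambda_u(\Delta)$. Then $\Delta_{u0}$ and $\Delta_{u1}$ are disjoint and lie in the interior of $\Delta_u$, and $\Delta_u\cap C=uC$.

We call $\lambda_v\lambda_u^{-1}$ the \emph{rigid} map from $\Delta_u$ to $\Delta_v$, and $\lambda_v\rho\lambda_u^{-1}$ the \emph{flipped} map. On $C$ they act by $ux\mapsto vx$ and $ux\mapsto v(x+1)$, respectively. A \emph{partition} is a finite family of pairwise disjoint disks $\Delta_u\ne\Delta$ covering $C$.

\subsection{The groups $\Bc_g$ and $\Hc_g$}

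\begin{definition}
A homeomorphism of $\Sigma_g$ is \emph{asymptotically rigid} if it sends the disks of one partition to those of another by rigid maps. It is \emph{asymptotically quasi-rigid} if it does so by maps each of which is rigid or flipped. The isotopy classes of these two kinds of homeomorphisms form the subgroups $\Bc_g$ and $\Hc_g$ of $\Mod(\Sigma_g)$, respectively.
\end{definition}

This is the definition of \cite{AF} written in coordinates. Outside a compact subsurface, the rigid structure used there consists of the pants curves $\partial\Delta_u$, the arcs of $\ell- C$, and the upper half-plane as visible side. The curves and arcs cut $\Delta_u- C$ into hexagons. Hence a homeomorphism $\Delta_u- C\to\Delta_v- C$ respecting curves and arcs is isotopic to the rigid map if it preserves the visible side, and to the flipped map otherwise.

\section{The relation with Thompson's groups}\label{sec:thompson}

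\subsection{The action on the ends} Let $\epsilon:\Hc_g\to V^\pm$ be the homomorphism given by the action on $C$.

\begin{lemma}\label{lem:ses}
The sequences \eqref{eq:ses} are exact. In particular, $\Bc_g=\epsilon^{-1}(V)$.
\end{lemma}

\begin{proof}
Any orientation-preserving homeomorphism between two finite unions of disjoint closed disks in $S_g$ extends to $S_g$. Therefore $\epsilon(\Bc_g)=V$ and $\epsilon(\Hc_g)=V^\pm$. A rigid or flipped map which is the identity on $uC$ is the identity on $\Delta_u$. So the kernel of $\epsilon$, on either group, consists of the classes of homeomorphisms that are the identity on the disks of some partition. These are the compactly supported classes.
\end{proof}

Call an asymptotically rigid homeomorphism \emph{flat} if it preserves $\ell$ and is the identity outside $\Delta$. Flat homeomorphisms form a group, and they are increasing on $C$.

\begin{lemma}\label{lem:lift}
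The classes of flat homeomorphisms form a subgroup of $\Bc_g$ which $\epsilon$ maps isomorphically onto $F$.
\end{lemma}

\begin{proof}
The union of $\ell$ with the disks of a partition cuts $\Delta$ into an upper and a lower region, each a topological disk. An element of $F$ matches the disks of two partitions from left to right. Use the rigid maps on these disks, linear maps on the remaining segments of $\ell$, and the identity on $\partial\Delta$, and extend over the two regions. The result is a flat lift.

A flat homeomorphism acting trivially on $C$ is the identity on the disks of a partition. Isotope it to the identity on the remaining segments of $\ell$, and then on the two regions by the Alexander trick.
\end{proof}

From now on we identify $F$ with this subgroup, so that $\epsilon^{-1}(F)=K\rtimes F$.

\subsection{Subsurfaces indexed by gaps} A finite set $D$ of gaps cuts $C$ into $|D|+1$ \emph{blocks}. A \emph{standard disk} about a block is a closed disk in the interior of $\Delta$ which meets $C$ in exactly that block, and whose boundary meets $\ell$ in two crossing points, neither of them in $C$. Let $Z_D$ be obtained from $S_g$ by removing the interiors of disjoint standard disks about the blocks.

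Each boundary curve of $Z_D$ consists of one arc in each half of $\Delta$, and a system of disjoint arcs in a disk is determined up to isotopy by its endpoints. Hence $Z_D$ is well defined up to isotopy in $\Sigma_g$. Let $\Gamma_D<K$ be the image of $\Mod(Z_D)$. By (M2) and (M1), it is isomorphic to $\Mod(Z_D)$ and finitely presented. Moreover,
\begin{equation}\label{eq:Gamma}
\Gamma_E\le\Gamma_D\ \text{ for }E\subset D,
\qquad K=\bigcup_D\Gamma_D,
\qquad f\Gamma_Df^{-1}=\Gamma_{f(D)}\ \text{ for }f\in F.
\end{equation}
Indeed, the disks for $D$ may be chosen inside those for $E$; the disks of any partition are standard; and flat homeomorphisms take standard disks to standard disks.

\section{Finite presentability}\label{sec:fp}

\subsection{Four gaps suffice} We first describe how $\Gamma_D$ changes when its last gap is removed.

\begin{lemma}\label{lem:comb}
Let $D=\{d_1<\dots<d_n\}$, with $n\ge1$. There are elements $\tau,a_1,\dots,a_{2g},x_1,\dots,x_{n-1}$ of $K$ such that, for every $E\subset D$ containing $d_n$,
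\[
\Gamma_E=N_E\rtimes\Gamma_{E-\{d_n\}},
\]
where $N_E$ is the direct product of $\langle\tau\rangle\cong\Z$ and the free group with basis $\{a_1,\dots,a_{2g}\}\cup\{x_i: i<n,\ d_i\in E\}$.
\end{lemma}

\begin{proof}
Take disjoint round standard disks $U'$ and $U$ about the parts of $C$ to the left and to the right of $d_n$, and put $Y=S_g-\inte U'$. For $i<n$, let $\beta_i$ be a thin vertical band crossing $U'$ through the gap $d_i$. Let $Y_E$ be the union of $Y$ and the bands $\beta_i$ with $d_i\in E$. These bands cut $U'$ into standard disks, so we may take $Z_E=Y_E-\inte U$. By (M3) there is an exact sequence
\[
1\to N_E\to\Gamma_E\to\Mod(Y_E)\to1,\qquad N_E\cong\pi_1(UTY_E).
\]
Enclosing the last two disks of $E$ in a single standard disk gives a copy of $Z_{E-\{d_n\}}$ inside $Z_E$, whose complement in $Y_E$ is a collar of a boundary curve. Thus $\Gamma_{E-\{d_n\}}$ maps isomorphically onto $\Mod(Y_E)$, and we get the semidirect product.

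Since $Y_D$ has boundary, we may trivialize its tangent bundle. This gives isomorphisms $\pi_1(UTY_E)\cong\Z\times\pi_1(Y_E)$, compatible with the inclusions $Y_E\subset Y_D$. Let $\tau$ generate the first factor, and let $a_1,\dots,a_{2g}$ be a basis of the free group $\pi_1(Y)$. Attaching $\beta_i$ adds one free generator $x_i$, represented by a loop in $Y\cup\beta_i$ that runs once along $\beta_i$. By naturality in (M3), the resulting elements of $K$ do not depend on $E$.
\end{proof}

Call a set of gaps \emph{small} if it has at most four elements.

\begin{proposition}\label{prop:local}
The group $K$ is generated by the $\Gamma_E$ with $|E|\le2$. Moreover, let $A$ be a group, and suppose given homomorphisms $\varphi_E:\Gamma_E\to A$, for all small $E$, such that $\varphi_E$ extends $\varphi_{E'}$ whenever $E'\subset E$. Then the $\varphi_E$ extend to a homomorphism $K\to A$.
\end{proposition}

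\begin{proof}
We keep the notation of Lemma \ref{lem:comb}, and write $D'=D-\{d_n\}$. The elements $\tau$ and $a_j$ lie in $N_{\{d_n\}}$, and $x_i$ lies in $N_{\{d_i,d_n\}}$. Since $\Gamma_D=N_D\rtimes\Gamma_{D'}$, induction shows that
\begin{equation}\label{eq:gen}
\Gamma_D=\langle\,\Gamma_E : E\subset D,\ |E|\le2\,\rangle.
\end{equation}
This gives the first assertion.

For the second, we construct by induction on $n=|D|$ a homomorphism $\varphi_D:\Gamma_D\to A$ extending $\varphi_E$ for all small $E\subset D$. By \eqref{eq:gen} it is unique, so the $\varphi_D$ will be compatible and define a homomorphism on $K$.

We may assume $n\ge5$. Define $\psi:N_D\to A$ by applying $\varphi_{\{d_n\}}$ to $\tau$ and the $a_j$, and $\varphi_{\{d_i,d_n\}}$ to $x_i$. This is a homomorphism, because each defining relation $[\tau,a_j]=1$ or $[\tau,x_i]=1$ of $N_D$ holds inside some $\Gamma_{\{d_i,d_n\}}$. Comparing values on generators, we see that $\psi=\varphi_E$ on $N_E$ for every small $E\subset D$ containing $d_n$.

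The maps $\psi$ and $\varphi_{D'}$ combine to a homomorphism on $N_D\rtimes\Gamma_{D'}$ provided that
\begin{equation}\label{eq:conj}
\psi(\gamma y\gamma^{-1})=\varphi_{D'}(\gamma)\,\psi(y)\,\varphi_{D'}(\gamma)^{-1}
\end{equation}
for $\gamma$ in a generating set of $\Gamma_{D'}$ and $y$ in a generating set of $N_D$. We may thus assume that $\gamma\in\Gamma_{E_0}$, where $E_0\subset D'$ and $|E_0|\le2$, and that $y\in N_{\{d_i,d_n\}}$. The set $E=E_0\cup\{d_i,d_n\}$ is small, and $N_E$ is normal in $\Gamma_E$. Hence both sides of \eqref{eq:conj} equal $\varphi_E(\gamma y\gamma^{-1})$.

The resulting map $\varphi_D$ extends $\varphi_E$ for all small $E\subset D$: by induction if $d_n\notin E$, and because $\Gamma_E=N_E\Gamma_{E-\{d_n\}}$ otherwise.
\end{proof}

\subsection{The preimage of $F$}

\begin{proposition}\label{prop:F}
The group $K\rtimes F$ is finitely presented.
\end{proposition}

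\begin{proof}
For $0\le k\le4$, fix a set $D_k$ of $k$ gaps. Form the free product of $F$ and the five groups $\Gamma_{D_k}$, and write $[\gamma]_k$ for the copy in it of $\gamma\in\Gamma_{D_k}$. Let $P$ be its quotient by the relations
\begin{equation}\label{eq:rel}
f\,[\gamma]_j\,f^{-1}=[f\gamma f^{-1}]_k
\qquad\text{for }f\in F\text{ with }f(D_j)\subset D_k,\text{ and }\gamma\in\Gamma_{D_j}.
\end{equation}
These make sense by \eqref{eq:Gamma}, and there is a natural homomorphism $P\to K\rtimes F$.

Finitely many of the relations \eqref{eq:rel} imply the rest. Indeed, it is enough to let $\gamma$ range over generators of $\Gamma_{D_j}$. When $j=k$, it is enough to let $f$ range over generators of $F_{D_j}$, which is finitely generated by (T2). When $j<k$, the relevant $f$ form finitely many cosets $fF_{D_j}$, one for each $j$-element subset of $D_k$; given the relations with $j=k$, one representative of each coset is enough. Thus $P$ is finitely presented.

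By (T2), every small set has the form $E=f(D_k)$. Define $\varphi_E:\Gamma_E\to P$ by
\[
\varphi_E(f\gamma f^{-1})=f\,[\gamma]_k\,f^{-1},\qquad\gamma\in\Gamma_{D_k}.
\]
If $E'=f'(D_j)$ is contained in $E$, then \eqref{eq:rel}, applied to $f^{-1}f'$, says that $\varphi_E$ extends $\varphi_{E'}$. The case $E'=E$ shows that $\varphi_E$ is independent of the choice of $f$. Proposition \ref{prop:local} now provides a homomorphism $K\to P$. It commutes with conjugation by $F$, since it does so on the generating subgroups $\Gamma_E$, and therefore it extends to $K\rtimes F\to P$.

This last map is onto, as its image contains $F$ and all $[\gamma]_k$. Followed by $P\to K\rtimes F$, it gives the identity. Hence it is an isomorphism.
\end{proof}

\subsection{From $F$ to larger groups} The final ingredient is purely algebraic.

\begin{lemma}\label{lem:ext}
Let $K\le L\le G$ be groups, with $K$ normal in $G$, and with $L$ and $G/K$ finitely presented. Suppose that for every $s\in G$ there is a finitely generated group $L_s$ with $K\le L_s\le L$ and $sL_ss^{-1}\le L$. Then $G$ is finitely presented.
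\end{lemma}

\begin{proof}
Choose $s_1,\dots,s_m\in G$ whose images generate $G/K$. Let $\widetilde G$ be obtained from $L$ by adding generators $t_1,\dots,t_m$ and relations $t_iht_i^{-1}=s_ihs_i^{-1}$ for $h\in L_{s_i}$, the right-hand side being read as an element of $L$. As each $L_{s_i}$ is finitely generated, $\widetilde G$ is finitely presented.

Sending $t_i$ to $s_i$ gives a surjection $\widetilde G\to G$ which is the identity on $L$; let $M$ be its kernel. In particular $K$ embeds in $\widetilde G$, and $M\cap K=1$. Also, $K$ is normal in $\widetilde G$, since $t_iKt_i^{-1}=s_iKs_i^{-1}=K$.

The finitely generated group $\widetilde G/K$ maps onto the finitely presented group $G/K$ with kernel $MK/K$. This kernel is therefore normally generated by the images of finitely many elements of $M$. Their normal closure $M_0$ in $\widetilde G$ satisfies $M_0\le M\le M_0K$. Since $M\cap K=1$, we conclude that $M=M_0$, so $G=\widetilde G/M_0$ is finitely presented.
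\end{proof}

We can now prove the result announced in the introduction.

\begin{restated}
Let $g\ge0$ and $F\le Q\le V^\pm$. The subgroup $\epsilon^{-1}(Q)$ of $\Hc_g$ is finitely presented if and only if $Q$ is.
\end{restated}

\begin{proof}
Put $G=\epsilon^{-1}(Q)$ and $L=\epsilon^{-1}(F)=K\rtimes F$. We first observe that $K\rtimes F_D$ is finitely generated for every finite set $D$ of gaps. By (T2), the $F_D$-orbit of a finite set $E$ of gaps depends only on how $D$ and $E$ sit in the ordered set $D\cup E$. So $F_D$ has finitely many orbits of sets $E$ with $|E|\le2$. By Proposition \ref{prop:local} and \eqref{eq:Gamma}, the group $K\rtimes F_D$ is generated by $F_D$ and finitely many of the groups $\Gamma_E$, all of which are finitely generated.

Taking $D=\emptyset$ shows that $K$ is the normal closure in $G$ of a finite set. Thus, if $G$ is finitely presented, so is $Q=G/K$.

Conversely, suppose that $Q$ is finitely presented. Let $s\in G$, and choose a partition on whose disks a representative of $s$ is rigid or flipped. Let $D$ be the set of gaps separating consecutive disks, and put $L_s=K\rtimes F_D$. An element $f\in F_D$ preserves each block of $D$, and $s$ is monotone on each block. Hence $sfs^{-1}$ preserves each block of the image partition and is increasing on it. It is therefore increasing on $C$, which means that $\epsilon(sfs^{-1})\in F$. This proves that $sL_ss^{-1}\le L$. Since $L$ is finitely presented by Proposition \ref{prop:F}, Lemma \ref{lem:ext} shows that $G$ is too.
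\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:ses}, $\Bc_g=\epsilon^{-1}(V)$ and $\Hc_g=\epsilon^{-1}(V^\pm)$. The groups $V$ and $V^\pm$ are finitely presented by (T1) and Lemma \ref{lem:BDJ}, so Theorem \ref{thm:general} applies to both.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFPW} J.~Aramayona, K.-U.~Bux, J.~Flechsig, N.~Petrosyan and X.~Wu, \emph{Asymptotic mapping class groups of Cantor manifolds and their finiteness properties}, with an appendix by O.~Randal-Williams, Rev. Mat. Iberoam. 40 (2024), 2003--2072.

\bibitem{AF} J.~Aramayona and L.~Funar, \emph{Asymptotic mapping class groups of closed surfaces punctured along Cantor sets}, Mosc. Math. J. 21 (2021), 1--29; arXiv:1701.08132.

\bibitem{Artin} E.~Artin, \emph{Theory of braids}, Ann. of Math. 48 (1947), 101--126.

\bibitem{BDJ} C.~Bleak, C.~Donoven and J.~Jonu\v{s}as, \emph{Some isomorphism results for Thompson-like groups $V_n(G)$}, Israel J. Math. 222 (2017), 1--19.

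\bibitem{BBCS} T.~Brady, J.~Burillo, S.~Cleary and M.~Stein, \emph{Pure braid subgroups of braided Thompson's groups}, Publ. Mat. 52 (2008), 57--89.

\bibitem{Brown} K.~S.~Brown, \emph{Presentations for groups acting on simply-connected complexes}, J. Pure Appl. Algebra 32 (1984), 1--10.

\bibitem{CFP} J.~W.~Cannon, W.~J.~Floyd and W.~R.~Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. 42 (1996), 215--256.

\bibitem{Cornulier} Y.~de Cornulier, \emph{Finitely presented wreath products and double coset decompositions}, Geom. Dedicata 122 (2006), 89--108.

\bibitem{DZ} S.~Domingo-Zubiaga, \emph{An explicit presentation for asymptotically rigid mapping class groups}, arXiv:2603.25586.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{FK} L.~Funar and C.~Kapoudjian, \emph{On a universal mapping class group of genus zero}, Geom. Funct. Anal. 14 (2004), 965--1012.

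\bibitem{FN} L.~Funar and M.~Nguyen, \emph{On the automorphisms group of the asymptotic pants complex of an infinite surface of genus zero}, Math. Nachr. 289 (2016), 1189--1207.

\bibitem{Gervais} S.~Gervais, \emph{A finite presentation of the mapping class group of a punctured surface}, Topology 40 (2001), 703--725.

\bibitem{LW} Y.~Luo and S.~Wan, \emph{On unifying Jones representations of braid groups and Thompson's group}, arXiv:2610.09333.

\end{thebibliography}

\end{document}
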